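\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\onehalfspace

\title{Sharp Bounds on Induced Matchings\\ for Every Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
We prove that a graph with $m$ edges and maximum degree at most $\Delta$
has an induced matching with at least $m/(\Delta^2+\lfloor\Delta/2\rfloor^2)$ edges,
and we determine the extremal graphs.
This is the bound predicted by the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture.
For $\Delta\geq 5$, we also prove the sharp bound
$n/((\lfloor\Delta/2\rfloor+1)(\lceil\Delta/2\rceil+1))$,
where $n$ is the number of non-isolated vertices,
which completes the proof of a conjecture of Joos.
Our results extend work of Joos, Rautenbach, and Sasse
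(Induced matchings in subcubic graphs, SIAM J. Discrete Math. 28 (2014) 468-473)
to all degrees and settle both of their conjectures on regular graphs.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
We write $n(G)$, $m(G)$, and $i(G)$ for the numbers of vertices, edges, and isolated vertices of a graph $G$.
A matching of $G$ is {\it induced} if no edge of $G$ joins two of its edges.
The {\it strong matching number} $\nu_s(G)$ is the largest cardinality of an induced matching of $G$,
and the {\it strong chromatic index} $\chi_s'(G)$ is the least number of induced matchings that cover $E(G)$.

A {\it blow-up of $C_5$} is obtained from a cycle of length $5$
by substituting non-empty independent sets for its vertices.
For $\Delta\geq 2$ and $r=\lfloor\Delta/2\rfloor$,
let $B_\Delta$ be the blow-up whose sets have orders $r$, $r$, $\Delta-r$, $\Delta-r$, $r$ in cyclic order.
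It has maximum degree $\Delta$, strong matching number $1$, and
$$f(\Delta)=\Delta^2+\left\lfloor\frac{\Delta}{2}\right\rfloor^2\leq\frac{5}{4}\Delta^2$$
edges.
Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that
$\chi_s'(G)\leq f(\Delta)$ whenever $G$ has maximum degree at most $\Delta$.
They also asked how many edges such a graph can have if $\nu_s(G)\leq k$,
a question to which their conjecture predicts the answer $kf(\Delta)$; see \cite{fagyschtu,faschgytu}.

Chung, Gy\'{a}rf\'{a}s, Tuza, and Trotter \cite{chgytutr} confirmed this answer for $k=1$.
For arbitrary $k$, it holds for $\Delta=3$ by results of Andersen \cite{an} and of Hor\'{a}k, Qing, and Trotter \cite{hoqitr},
and for $\Delta=4$ by the work of Joos and Nguyen \cite{jong}.
Joos, Rautenbach, and Sasse \cite{jorasa} obtained the stronger bound $\nu_s(G)\geq m(G)/9$ for cubic graphs,
and Faudree, Gy\'{a}rf\'{a}s, Schelp, and Tuza \cite{fagyschtu} obtained $\nu_s(G)\geq m(G)/\Delta^2$ for bipartite graphs.
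For general graphs and general $\Delta$, the best earlier bound that we know of is
$$\nu_s(G)\geq\frac{m(G)}{\frac{3}{2}\Delta^2-\frac{1}{2}\Delta},$$
due to Gotthilf and Lewenstein \cite{gole}; see also \cite{fulera}.
It is stronger than what follows from the recent estimate $\chi_s'(G)\leq 1.73\Delta^2$ for large $\Delta$ \cite{dahu}.
Our first result answers the question for all $k$ and $\Delta$.

\begin{theorem}\label{theorem1}
If $\Delta\geq 2$ and $G$ is a graph of maximum degree at most $\Delta$, then
$$\nu_s(G)\geq\frac{m(G)}{\Delta^2+\lfloor\Delta/2\rfloor^2}.$$
Equality holds if and only if every component of $G$ that has an edge is isomorphic to $B_\Delta$.
\end{theorem}
In particular, every $\Delta$-regular graph $G$ satisfies $\nu_s(G)\geq\frac{2n(G)}{5\Delta}$,
which was conjectured for even $\Delta$ in \cite{jorasa}.

The bound for cubic graphs in \cite{jorasa} is derived from a bound in terms of the order.
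Let
$$g(\Delta)=\left(\left\lfloor\frac{\Delta}{2}\right\rfloor+1\right)\left(\left\lceil\frac{\Delta}{2}\right\rceil+1\right).$$
The main result of \cite{jorasa} gives $\nu_s(G)\geq n(G)/6=n(G)/g(3)$
for every connected graph $G\not\cong B_3$ of maximum degree $3$;
the graph $B_3$ is called $K_{3,3}^+$ there.
Joos \cite{jo} conjectured that $\nu_s(G)\geq n(G)/g(\Delta)$ holds
for every connected graph $G$ of maximum degree $\Delta\geq 3$ other than $B_3$ and $B_4$,
and he proved this for $\Delta\geq 1000$.
The case $\Delta=4$ is settled in \cite{jong}.
Our second result covers all remaining cases.

\begin{theorem}\label{theorem2}
If $\Delta\geq 5$ and $G$ is a graph of maximum degree at most $\Delta$, then
$$\nu_s(G)\geq\frac{n(G)-i(G)}{(\lfloor\Delta/2\rfloor+1)(\lceil\Delta/2\rceil+1)}.$$
\end{theorem}
As observed in \cite{jo}, equality holds for the complete graph of order $\lceil\Delta/2\rceil+1$
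with $\lfloor\Delta/2\rfloor$ pendant edges attached to each of its vertices.

The proof of Theorem \ref{theorem1} starts from the double counting of conflicts and private conflicts
that underlies the local search analysis in \cite{gole,fulera}.
We add two ingredients.
Among all maximum induced matchings, we take one with the fewest conflicts,
and we prove a lemma on graphs with $\nu_s=1$ that strengthens the edge bound of \cite{chgytutr}.
The proof of Theorem \ref{theorem2} uses the reduction of \cite{jorasa,jo,jong},
in which the neighborhood of an edge is deleted together with the vertices that become isolated.
Before applying it, we eliminate nested neighborhoods by a symmetrization in the style of Zykov \cite{zy}.
After that, a suitable edge can be found by averaging at a vertex of minimum degree.

Sections \ref{section2} and \ref{section3} contain the two proofs.
In Section \ref{section4} we disprove the conjecture of \cite{jorasa} on regular graphs of odd degree
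and mention some open problems.

\section{Proof of Theorem \ref{theorem1}}\label{section2}

We write $N_G(u)$, $N_G[u]$, and $d_G(u)$ for the neighborhood, the closed neighborhood, and the degree of a vertex $u$ of $G$.
For an edge $e=uv$, let $N_G[e]=N_G(u)\cup N_G(v)$; this set contains $u$ and $v$.
The subscript is omitted when the graph is clear.
A vertex or a set of vertices is {\it complete to} a set $X$ if all possible edges to $X$ are present.

Throughout this section, $\Delta\geq 2$ and $r=\lfloor\Delta/2\rfloor$.
Thus $r\geq 1$, $\Delta\leq 2r+1$, and
\begin{equation}\label{e1}
(r-1)\Delta<2r^2.
\end{equation}
For an edge $e=uv$ of a graph $F$, let
$$I(e)=V(F)\setminus N_F[e]
\qquad\mbox{and}\qquad
D(e)=\sum_{x\in I(e)}d_F(x)-\Delta\,|N_F(u)\cap N_F(v)|.$$
If $\nu_s(F)=1$, then $I(e)$ is independent for every edge $e$.
Equivalently, every neighbor of a vertex in $I(e)$ is adjacent to an end of $e$.
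We use this fact repeatedly.

\begin{lemma}\label{lemma1}
Let $F$ be a graph of maximum degree at most $\Delta$ with $i(F)=0$ and $\nu_s(F)=1$.
If $D(e)\geq 2r^2$ for every edge $e$ of $F$,
then $F$ is a blow-up of $C_5$ in which three consecutive sets have order exactly $r$.
\end{lemma}
{\it Proof:}
Choose an edge $uv$ for which $I=I(uv)$ is as small as possible.
Let $Z=N(u)\cap N(v)$ and $W=N[uv]\setminus Z$.
Every edge that meets $I$ has its other end in $W\cup Z$,
and at most $\Delta|Z|$ of these edges end in $Z$.
Since $D(uv)>0$, some vertex of $W$ has a neighbor in $I$.
Let $y$ be a vertex of $W$ with the largest number $b\geq 1$ of neighbors in $I$,
and let $x\in I$ be one of them.
By symmetry, we may assume that $y\in N(u)\setminus N[v]$.

\begin{claim}\label{c1}
There is a vertex $q$ such that $xyuvqx$ is an induced cycle.
\end{claim}
{\it Proof of Claim \ref{c1}:}
We have $x\in I(uv)\setminus I(uy)$ and $|I(uy)|\geq|I(uv)|$.
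Hence there is a vertex $q\in I(uy)\setminus I(uv)$.
It is adjacent to $v$ but to neither $u$ nor $y$.
Since $v\in I(xy)$, the vertex $q$ is adjacent to $x$.
$\Box$

\medskip

\noindent Call this cycle $C$, and let $(v_0,v_1,v_2,v_3,v_4)=(x,y,u,v,q)$, with indices taken modulo $5$.
Let $e_i=v_{i+2}v_{i+3}$, so that $e_0=uv$.
Let $O$ be the set of vertices with no neighbor on $C$,
and let $V_i$ be the set of vertices whose neighbors on $C$ are exactly $v_{i-1}$ and $v_{i+1}$.
Note that $v_i\in V_i$.
Let $H$ consist of all remaining vertices.

\begin{claim}\label{c2}
The following statements hold for every $i$.
\begin{itemize}
\item[(i)] $I(e_i)=O\cup V_i$. In particular, every vertex of $H$ is adjacent to an end of every edge of $C$.
\item[(ii)] $|V_i|\geq|V_0|=b$.
\item[(iii)] $V_i$ is complete to $V_{i+1}$.
\item[(iv)] A vertex with a neighbor in $O$ lies in $H$ and is complete to at least three of $V_0,\ldots,V_4$.
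\end{itemize}
\end{claim}
{\it Proof of Claim \ref{c2}:}
(i) Clearly, $O\cup V_i\subseteq I(e_i)$.
Let $w\in I(e_i)$.
Since $v_i\in I(e_i)$, the vertex $w$ is not adjacent to $v_i$.
If $w$ is adjacent to $v_{i+1}\in I(e_{i+1})$,
then it is adjacent to an end of $e_{i+1}=v_{i+3}v_{i-1}$, and hence to $v_{i-1}$.
The same holds with $v_{i+1}$ and $v_{i-1}$ interchanged.
Thus $w\in O\cup V_i$.

(ii) The inequality follows from (i) and the choice of $uv$.
The neighbors of $y$ in $I=O\cup V_0$ are exactly the vertices of $V_0$.

(iii) Let $w\in V_i$ and $w'\in V_{i+1}$.
The vertex $w'$ is a neighbor of $v_{i+2}\in I(wv_{i-1})$ and is not adjacent to $v_{i-1}$.
Hence it is adjacent to $w$.

(iv) Let $z$ be adjacent to $o\in O$.
Since each $O\cup V_j$ is independent, $z$ lies in $H$, and $o$ has no neighbor in any $V_j$.
The non-neighbors of $z$ in $V_0\cup\cdots\cup V_4$ therefore belong to the independent set $I(zo)$.
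By (iii), they meet at most two of the sets $V_j$.
$\Box$

\begin{claim}\label{c3}
$b\geq r$.
\end{claim}
{\it Proof of Claim \ref{c3}:}
Suppose that $b\leq r-1$.
Let $T$ be the set of vertices of $W$ that have a neighbor in $O$,
and let $m(O,T)$ be the number of edges between $O$ and $T$.
Every vertex of $Z$ has at most $\Delta-2$ neighbors in $O$, so
\begin{equation}\label{e2}
2r^2\leq D(e_0)\leq\sum_{w\in V_0}d(w)+m(O,T)-2|Z|\leq b\Delta+m(O,T).
\end{equation}
By (\ref{e1}), the set $T$ is not empty.

Let $z\in T$, and let $o\in O$ be a neighbor of $z$.
If $z$ were not adjacent to $y$, then $y\in I(zo)$, and so $z$ would be complete to $V_0$.
It would then have more than $b$ neighbors in $I$, contrary to the choice of $y$.
Hence $y$ is complete to the disjoint sets $V_0$, $V_2$, and $T$, which gives $|T|\leq\Delta-2b$.
By the choice of $y$ and Claim \ref{c2}(ii) and (iv), every vertex of $T$ has at most
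$$k=\min\{b,\Delta-3b\}$$
neighbors in $O$. In particular, $k\geq 1$. Now (\ref{e2}) yields
\begin{equation}\label{e3}
2r^2\leq b\Delta+(\Delta-2b)k.
\end{equation}
If $\Delta=2r$, then the right-hand side is at most $2b(2r-b)<2r^2$.
Hence $\Delta=2r+1$, and (\ref{e3}) is equivalent to
\begin{equation}\label{e4}
(\Delta-2b)(\Delta-2k)\leq 2\Delta-1.
\end{equation}
Since $4k\leq 3b+k\leq\Delta$, we have $\Delta-2k\geq\Delta/2$, and so $\Delta-2b<4$.
Together with $b\leq r-1$, this gives $\Delta=2b+3\geq 5$.
Then $k=\min\{b,3-b\}=1$, and (\ref{e4}) reads $3(\Delta-2)\leq 2\Delta-1$.
We conclude that $\Delta=5$, $b=1$, and $V_0=\{x\}$.

As $m(O,T)\leq 3$, inequality (\ref{e2}) now forces $d(x)=5$ and $Z=\emptyset$.
Thus all neighbors of $o$ lie in $T$.
Each vertex of $T$ has only one neighbor in $I$, which lies in $O$, so no neighbor of $x$ lies in $T$.
It follows that $x\in I(zo)$ and that $z$ is adjacent to all five neighbors of $x$.
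Since $z$ is also adjacent to $o$, its degree exceeds $\Delta$, a contradiction.
$\Box$

\medskip

\noindent We now know that $|V_i|\geq r$ for every $i$.

\begin{claim}\label{c4}
$O$ and $H$ are empty.
\end{claim}
{\it Proof of Claim \ref{c4}:}
By Claim \ref{c2}(iv), a neighbor of a vertex of $O$ would have degree at least $3r+1>\Delta$.
Since $i(F)=0$, the set $O$ is empty.

Suppose that $z\in H$.
Since $C$ is odd, Claim \ref{c2}(i) shows that $z$ is adjacent to both ends of some edge $e_i$.
Then $D(e_i)\leq\Delta(|V_i|-1)$, and (\ref{e1}) implies $|V_i|\geq r+1$.
The vertex $v_{i-1}$ has at least $2r+1$ neighbors in $V_i\cup V_{i-2}$, so it is not adjacent to $z$.
Consequently, $z$ is adjacent to $v_i$, and $v_{i-1}\in I(zv_{i+2})$.
The vertices of $V_i$ are adjacent to $v_{i-1}$ but not to $v_{i+2}$, so $z$ is complete to $V_i$.
No vertex of $V_{i+2}\cup V_{i+3}$ is adjacent to $v_i$.
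Since $I(zv_i)$ is independent, Claim \ref{c2}(iii) shows that $z$ is complete to one of $V_{i+2}$ and $V_{i+3}$.
It also has a neighbor in the other one, namely an end of $e_i$.
Altogether, $d(z)\geq(r+1)+r+1>\Delta$, a contradiction.
$\Box$

\begin{claim}\label{c5}
For every $i$, there is no edge between $V_i$ and $V_{i+2}$.
\end{claim}
{\it Proof of Claim \ref{c5}:}
Suppose that $w\in V_i$ is adjacent to $w'\in V_{i+2}$.
Then $|V_{i+1}|+|V_{i+3}|+1\leq d(w')\leq 2r+1$, and so $|V_{i+3}|=r$.
By Claims \ref{c2}(iii) and \ref{c4}, we have $I(wv_{i+1})\subseteq V_{i+3}$.
Since $w'$ is a common neighbor of $w$ and $v_{i+1}$,
we obtain $D(wv_{i+1})\leq(r-1)\Delta<2r^2$, a contradiction.
$\Box$

\medskip

\noindent Thus $F$ is a blow-up of $C_5$ with sets $V_0,\ldots,V_4$, each of order at least $r$.
Since $|V_{i-1}|+|V_{i+1}|\leq 2r+1$ for every $i$, any two sets of order more than $r$ are consecutive.
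Hence three consecutive sets have order $r$, and the lemma is proved.
$\Box$

\medskip

\noindent In a blow-up as in Lemma \ref{lemma1}, an edge $e$ between the two remaining sets has $D(e)=2r^2$.
Therefore, {\it every} graph $F$ of maximum degree at most $\Delta$ with $i(F)=0$ and $\nu_s(F)=1$
has an edge $e$ with $D(e)\leq 2r^2$.

We turn to the graph $G$ of Theorem \ref{theorem1}.
An edge $e'$ {\it conflicts} with an edge $e$ if $e'$ has an end in $N_G[e]$.
This relation is symmetric and reflexive,
and the induced matchings are the sets in which no two distinct edges conflict.
Let $c(e)$ be the number of edges of $G$ that conflict with $e$.
Among all maximum induced matchings of $G$, choose $M$ so that $\sum_{e\in M}c(e)$ is minimum.

For $e\in M$, let $F_e$ be obtained from $G$
by deleting $N_G[e']$ for all $e'\in M\setminus\{e\}$ and then deleting all isolated vertices.
This is an induced subgraph of $G$, it contains $e$,
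and its edges are exactly the edges of $G$ that conflict with no edge of $M\setminus\{e\}$.
Any induced matching of $F_e$ can replace $e$ in $M$.
By the choice of $M$,
\begin{equation}\label{e5}
\nu_s(F_e)=1\qquad\mbox{and}\qquad c(e)\leq c(e')\mbox{ for every edge $e'$ of $F_e$.}
\end{equation}
Every edge of $G$ conflicts with some edge of $M$, and it belongs to $F_e$ if $e$ is the only such edge.
Hence
\begin{equation}\label{e6}
2m(G)\leq\sum_{e\in M}\big(c(e)+m(F_e)\big).
\end{equation}

\begin{claim}\label{c6}
Let $e\in M$, let $F=F_e$, and let $uv$ be an edge of $F$.
Then $c(e)+m(F)\leq 2\Delta^2+D(uv)$, where $D$ is evaluated in $F$.
Equality implies $d_F(u)=d_F(v)=\Delta$.
\end{claim}
{\it Proof of Claim \ref{c6}:}
Let $S=N_G[uv]$, $S'=N_F[uv]$, and $p=|N_F(u)\cap N_F(v)|$.
Then $S'\subseteq S$ and $|S|\leq 2\Delta-p$.
By (\ref{e5}),
$$c(e)\leq c(uv)=\sum_{x\in S}d_G(x)-m(G[S])\leq\Delta(2\Delta-p)-m(F[S']).$$
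Since $I(uv)=V(F)\setminus S'$ is independent,
$$m(F)=m(F[S'])+\sum_{x\in I(uv)}d_F(x).$$
Adding these two relations gives the inequality.
If equality holds, then $|S|=2\Delta-p$ and $m(G[S])=m(F[S'])$.
Every vertex of $S$ is adjacent to $u$ or $v$, so the latter equation implies $S=S'$.
Hence $d_F(u)+d_F(v)=|S'|+p=2\Delta$.
$\Box$

\medskip

\noindent We apply Claim \ref{c6} to an edge $uv$ of $F_e$ with $D(uv)\leq 2r^2$
and obtain $c(e)+m(F_e)\leq 2f(\Delta)$ for every $e\in M$.
Now (\ref{e6}) gives $m(G)\leq f(\Delta)|M|$, which is the desired bound.

Suppose that $m(G)=f(\Delta)|M|$.
Then $c(e)+m(F_e)=2f(\Delta)$ for every $e\in M$.
By Claim \ref{c6} and Lemma \ref{lemma1},
each $F_e$ is a blow-up of $C_5$ with three consecutive sets of order $r$.
An edge between the two other sets gives equality in Claim \ref{c6},
so both of these sets have order $\Delta-r$, and $F_e\cong B_\Delta$.
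The graphs $F_e$ are edge-disjoint and have $f(\Delta)|M|$ edges in total, so they contain all edges of $G$.
They are also vertex-disjoint, because $B_\Delta$ has minimum degree $2r$ and $4r>\Delta$.
Hence they are exactly the components of $G$ that have an edge.
The converse is clear, and the proof of Theorem \ref{theorem1} is complete.
$\Box$

\medskip

\noindent The proof also yields an algorithm, since the inequality needs only the maximality of $M$ and (\ref{e5}).
Both can be achieved by repeatedly adding an edge to $M$, exchanging one edge of $M$ for two,
or exchanging an edge $e$ of $M$ for an edge $e'$ with $c(e')<c(e)$.
Each step either increases $|M|$, or keeps $|M|$ and decreases $\sum_{e\in M}c(e)\leq m(G)^2$,
so the process ends in polynomial time.
A $\Delta$-regular graph satisfies $\nu_s(G)\leq m(G)/(2\Delta-1)$.
For such graphs we therefore obtain the approximation ratio $\frac{5}{8}\Delta+O(1)$,
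which improves the ratio $\frac{3}{4}\Delta+O(1)$ of \cite{gole}.

\section{Proof of Theorem \ref{theorem2}}\label{section3}

Fix $\Delta\geq 5$ and write $g=g(\Delta)$. Note that
\begin{equation}\label{e7}
g=\left\lfloor\frac{(\Delta+2)^2}{4}\right\rfloor=3\Delta-3+\left\lfloor\frac{(\Delta-4)^2}{4}\right\rfloor.
\end{equation}
Suppose that the theorem fails for $\Delta$.
Among the counterexamples with the fewest vertices, let $G$ have the fewest edges.
Then $G$ is connected, $i(G)=0$, and $n(G)>g\,\nu_s(G)\geq 12$.
Let $\delta$ be the minimum degree of $G$, and call a vertex of degree $1$ a {\it leaf}.

\begin{claim}\label{c7}
If $N(x)$ is a proper subset of $N(z)$, then $z$ is adjacent to a leaf.
\end{claim}
{\it Proof of Claim \ref{c7}:}
The vertices $x$ and $z$ are not adjacent.
Let $G'$ be obtained from $G$ by deleting the edges between $z$ and $N(z)\setminus N(x)$.
In $G'$, the vertices $x$ and $z$ have the same neighborhood.
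Hence no induced matching of $G'$ covers both of them, and interchanging them is an automorphism of $G'$.
This gives $\nu_s(G')=\nu_s(G'-z)=\nu_s(G-z)\leq\nu_s(G)$.
Since $G'$ has the same order as $G$ and fewer edges, it is not a counterexample, and so it has an isolated vertex.
This vertex is not $z$, because $N(x)\neq\emptyset$.
It is therefore a leaf of $G$ adjacent to $z$.
$\Box$

\begin{claim}\label{c8}
$\delta\geq 2$.
\end{claim}
{\it Proof of Claim \ref{c8}:}
Suppose that $G$ has a leaf, and let $T$ be the set of vertices that are adjacent to a leaf.
Since $G$ is connected and $n(G)>2$, no vertex of $T$ is a leaf.
Let $v\in T$ be adjacent to the leaf $u$.
If a neighbor $z$ of $v$ is not a leaf, then $N(u)$ is a proper subset of $N(z)$, and Claim \ref{c7} gives $z\in T$.
By connectivity, every vertex of $G$ is a leaf or belongs to $T$.

Let $H=G[T]$.
Choosing one pendant edge at each vertex of an independent set of $H$ yields an induced matching of $G$.
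By the theorem of Caro \cite{ca} and Wei \cite{we},
the graph $H$ has an independent set of order at least $\sum_{v\in T}1/(d_H(v)+1)$.
The product of two integers with sum $\Delta+2$ is at most $g$, so
$$n(G)\leq\sum_{v\in T}\big(\Delta+1-d_H(v)\big)\leq\sum_{v\in T}\frac{g}{d_H(v)+1}\leq g\,\nu_s(G),$$
a contradiction.
$\Box$

\medskip

\noindent By Claims \ref{c7} and \ref{c8}, no neighborhood in $G$ is a proper subset of another one.

\begin{claim}\label{c9}
$\delta\leq\Delta-1$.
\end{claim}
{\it Proof of Claim \ref{c9}:}
If $G$ is $\Delta$-regular, then Theorem \ref{theorem1} gives $n(G)\leq\frac{2f(\Delta)}{\Delta}\nu_s(G)$.
For $\Delta=5$, the factor is $\frac{58}{5}<12=g$.
For $\Delta\geq 6$, it is at most $\frac{5}{2}\Delta\leq 3\Delta-3\leq g$.
In both cases $G$ is not a counterexample.
$\Box$

\medskip

\noindent For an edge $e$, let $R(e)$ consist of $N[e]$ and the isolated vertices of $G-N[e]$.

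\begin{claim}\label{c10}
$|R(e)|\geq g+1$ for every edge $e$.
\end{claim}
{\it Proof of Claim \ref{c10}:}
The graph $G-R(e)$ has no isolated vertex, and $e$ can be added to each of its induced matchings.
By the choice of $G$, we have $n(G)>g\,\nu_s(G)\geq g+n(G)-|R(e)|$.
$\Box$

\medskip

\noindent Let $u$ be a vertex of degree $\delta$, let $A=N(u)$, and let $B=V(G)\setminus N[u]$.
For $x\in B$, let $a(x)$ and $b(x)$ be the numbers of neighbors of $x$ in $A$ and in $B$, respectively.
Let $S(x)$ be the set of those $v\in A$ for which $x$ is an isolated vertex of $G-N[uv]$, and let $s(x)=|S(x)|$.
In other words, $v\in S(x)$ means that $v$ is adjacent to all neighbors of $x$ in $B$ but not to $x$.
We have
\begin{equation}\label{e8}
\sum_{v\in A}|R(uv)|=\delta(\delta+1)+\sum_{x\in B}a(x)+\sum_{x\in B}s(x)
\qquad\mbox{and}\qquad
\sum_{x\in B}a(x)\leq\delta(\Delta-1).
\end{equation}
We record three observations.
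\begin{itemize}
\item If $xy$ is an edge of $G[B]$, then $S(x)\subseteq N(y)\cap A$, and so $s(x)\leq a(y)$.
\item If $b(x)=0$, then $N(x)=A$, because $d(x)\geq\delta$. Hence $s(x)=0$.
\item If $a(x)=0$, then $s(x)=0$, because $N(x)$ would be a proper subset of $N(v)$ for every $v\in S(x)$.
\end{itemize}
Let $t=\Delta-\delta$, so that $1\leq t\leq\Delta-2$.
Let $\lambda=1$ if $t=1$, and let $\lambda=1+\frac{t^2}{4\Delta}$ if $t\geq 2$.

\begin{claim}\label{c11}
Every edge $xy$ of $G[B]$ satisfies
$$\frac{s(x)}{b(x)}+\frac{s(y)}{b(y)}\leq\lambda\left(\frac{a(x)}{b(x)}+\frac{a(y)}{b(y)}\right).$$
If $t=1$ and equality holds, then $s(x)=a(y)$ and $s(y)=a(x)$.
\end{claim}
{\it Proof of Claim \ref{c11}:}
We may assume that $a(x)\leq a(y)$.
If $a(x)=0$, then $s(x)=s(y)=0$, and equality holds only if $a(y)=0$.
So let $a(x)\geq 1$.
Put $k=a(y)-a(x)\geq 0$, $\ell=b(y)-b(x)$, and $\sigma=a(x)b(y)+a(y)b(x)$.
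After multiplication by $b(x)b(y)$, the right-hand side of the claimed inequality is $\lambda\sigma$,
and the left-hand side is
$$s(x)b(y)+s(y)b(x)\leq a(y)b(y)+a(x)b(x)=\sigma+k\ell.$$
If $k\ell\leq 0$, both assertions follow.
Otherwise $k,\ell\geq 1$, and $j=k+\ell=d(y)-d(x)$ satisfies $2\leq j\leq t$.
Since $a(x),b(x)\geq 1$, we have $\sigma\geq d(y)\geq\delta+j$. Hence
$$\frac{k\ell}{\sigma}\leq\frac{j^2}{4(\delta+j)}\leq\frac{t^2}{4(\delta+t)}=\lambda-1,$$
as required.
$\Box$

\medskip

\noindent Summing over the edges of $G[B]$ gives
\begin{equation}\label{e9}
\sum_{x\in B}s(x)\leq\lambda\sum_{x\in B:\,b(x)>0}a(x)\leq\lambda\sum_{x\in B}a(x).
\end{equation}
With Claim \ref{c10} and (\ref{e8}), we obtain $g+1\leq\delta+1+(1+\lambda)(\Delta-1)$.
By (\ref{e7}), this is equivalent to
\begin{equation}\label{e10}
\left\lfloor\frac{(\Delta-4)^2}{4}\right\rfloor\leq 1-t+(\lambda-1)(\Delta-1).
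\end{equation}

\begin{claim}\label{c12}
$\Delta=5$, $\delta=4$, and equality holds in (\ref{e10}).
\end{claim}
{\it Proof of Claim \ref{c12}:}
Suppose that $t\geq 2$.
Then (\ref{e10}) implies
$$(\Delta-4)^2-1\leq(t-2)^2-\frac{t^2}{\Delta}.$$
If $t\leq\Delta-3$, this fails because $(t-2)^2\leq(\Delta-5)^2\leq(\Delta-4)^2-1$.
If $t=\Delta-2$, it fails because $t^2>\Delta$.
Hence $t=1$, the right-hand side of (\ref{e10}) is $0$, and $\Delta=5$.
$\Box$

\medskip

\noindent By Claim \ref{c12}, equality holds in (\ref{e8}), in (\ref{e9}), and in Claim \ref{c11} for every edge of $G[B]$.
Thus every vertex of $A$ has exactly four neighbors in $B$,
the graph $G[B]$ has no isolated vertex,
and $S(x)=N(y)\cap A$ whenever $x$ and $y$ are adjacent vertices of $B$.

If $a(x)=0$ for some $x\in B$, then $a(y)=s(x)=0$ for every neighbor $y$ of $x$.
It follows that the component of $G[B]$ containing $x$ has no neighbor in $A$, which is impossible since $G$ is connected.
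Therefore $|B|\leq\sum_{x\in B}a(x)=16$ and $n(G)\leq 21<2g$.
This forces $\nu_s(G)=1$, and so $G[B]$ is connected.

Since $S(x)=N(y)\cap A$ for every edge $xy$ of $G[B]$,
adjacent vertices of $B$ have no common neighbor in $A$,
while two vertices of $B$ with a common neighbor in $B$ have the same neighbors in $A$.
Hence $G[B]$ is bipartite, say with partite sets $X$ and $Y$,
and there are disjoint non-empty sets $A_X,A_Y\subseteq A$
such that $N(x)\cap A=A_X$ for all $x\in X$ and $N(y)\cap A=A_Y$ for all $y\in Y$.
As every vertex of $A$ has four neighbors in $B$, we obtain $A=A_X\cup A_Y$ and $|X|=|Y|=4$.

Since $\nu_s(G)=1$, the sets $N(x)\cap Y$ with $x\in X$ are linearly ordered by inclusion.
Their union is $Y$, so some vertex of $X$ is complete to $Y$, and hence $|A_X|\leq 1$.
By symmetry, $|A_Y|\leq 1$.
This contradicts $|A|=4$ and proves Theorem \ref{theorem2}.
$\Box$

\section{Conclusion}\label{section4}

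For even $\Delta$, the graph $B_\Delta$ is regular, so Theorem \ref{theorem1} is also sharp for regular graphs.
For odd $\Delta$, Joos, Rautenbach, and Sasse \cite{jorasa} conjectured
that every $\Delta$-regular graph $G$ satisfies $\nu_s(G)\geq\frac{n(G)}{2\Delta}$.
For $\Delta=3$, this is their theorem on cubic graphs.
A variation of their construction shows that it fails for all larger odd degrees.

\begin{proposition}\label{proposition1}
For every odd $\Delta\geq 5$, there is a connected $\Delta$-regular graph $G$ with
$$\frac{n(G)}{\nu_s(G)}>\max\left\{2\Delta,\frac{5\Delta-9}{2}\right\}.$$
\end{proposition}
{\it Proof:}
Let $\Delta=2r+1$.
The graph $B_\Delta$ has $5r+2$ vertices, of which $r$ have degree $\Delta-1$ and the others have degree $\Delta$.
Take a complete graph $K$ of order $r+2$.
For each vertex $v$ of $K$, add a new copy of $B_\Delta$ and join $v$ to its $r$ vertices of degree $\Delta-1$.
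The resulting graph $G$ is connected and $\Delta$-regular, and $n(G)=(r+2)(5r+3)$.
An induced matching of $G$ has at most one edge within each copy of $B_\Delta$ and at most one edge that meets $K$.
Hence $\nu_s(G)\leq r+3$.
Since $r\geq 2$, we have
$n(G)-2\Delta(r+3)=r^2-r>0$.
Moreover, $n(G)-(5r-2)(r+3)=12>0$ and $5r-2=\frac{5\Delta-9}{2}$.
$\Box$

\medskip

\noindent By Theorem \ref{theorem1}, every regular graph of odd degree $\Delta\geq 3$ satisfies
$\frac{n(G)}{\nu_s(G)}\leq\frac{5\Delta-2}{2}+\frac{1}{2\Delta}$.
The supremum of this ratio is thus determined up to an additive error of less than $4$.
We do not know its exact value for any odd $\Delta\geq 5$.

Theorem \ref{theorem1} does not bound the strong chromatic index,
and it leaves the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il open.
A natural next step is the fractional version,
which asks whether every graph with non-negative edge weights
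has an induced matching carrying at least a $1/f(\Delta)$ fraction of the total weight.
Theorem \ref{theorem1} is the case of equal weights.
The case in which the weights are equal on a set of pairwise conflicting edges and zero elsewhere
was recently established by Lu, Qiao, Ying, and Song \cite{luqi},
and Luo, Yu, and Zhou \cite{luyuzh} proved the fractional statement for bipartite graphs with $\Delta^2$ in place of $f(\Delta)$.

\end{document}
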